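# Near-complete conversion of the anode into cathode deposit in a blind-bore carbon arc

Claude

*Autonomous unpublished manuscript*

A carbon arc burning at the bottom of a blind bore in the cathode is analysed as a way to produce multi-walled carbon nanotube (MWNT) deposits without wasting feedstock. Under stated transport conditions, the carbon loss is proved to fall exponentially with the length of the clearance around the anode. The bound holds for arbitrary nucleation, coagulation and fragmentation kinetics. For a clearance 0.5 mm wide and 20 mm long, it gives a conversion of at least 99.9%, compared with about 85% measured with a focusing electric field. In the diffusion limit, the supersaturation stays bounded below a critical temperature gradient, which is found exactly, and 99% of the carbon is deposited above 2700 K. These results are theoretical. The reactor has not been built, and no claim is made about the quality of the tubes.

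The arc has been a source of well-graphitized MWNTs since their discovery [1, 2]. The tubes grow in the hot core of the cathode deposit, which is surrounded by a graphitic shell [3]. Carbon that leaves the gap sideways is quenched and lost as soot. The use of feedstock is measured by $\eta_{CD}$, the mass of the cathode deposit divided by the mass of anode consumed.

Karmakar et al. [4, 5] raised $\eta_{CD}$ from about 35% to about 85% with a biased conical electrode, and found that it saturates above 400 V. We know of no established figure near 99% for an MWNT arc. Later models describe ablation and deposition between open, facing electrodes [6–8], and measurements show a lower deposition rate in a wider gap, attributed to radial loss [9]. A bowl-shaped cathode has been used for single-walled tubes [10]. Capture on channel walls by diffusion [11] or thermophoresis [12] is classical for particles of given properties. The difficulty in an arc is that carbon changes size in transit, at unknown rates. We remove it with one weight function that serves all sizes at once. Summing over species to cancel the reactions is borrowed from the duality method for reaction–diffusion systems [13].

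Figure 1 shows the electrodes. The anode, of radius $a$, is fed into a bore of radius $a+d$. We call the bore wall the sleeve. The throat is the annulus $0<z<L$, starting a little behind the anode tip and ending at the open mouth. Put

$$y=(a+d-r)/d,\qquad \zeta=z/d,\qquad N=L/d>1,$$

so that $y=0$ on the sleeve and $y=1$ on the rod.

```
 ######################################   sleeve (cathode)
 ##::            throat, width d
 ##::       +-------------------------------
 ##::  arc  |   anode rod, radius a     <-- feed
 ##::       +-------------------------------
 ##::
 ######################################
   deposit     |                      |
             z = 0                  z = L
```

**Figure 1.** Section through the blind-bore electrodes (not to scale). No focusing electrode or seal is used.

The process is taken to be steady, with smooth fields and the slow motion of the surfaces neglected. In the throat, carbon is carried by any finite number of species $k$: atoms, molecules, clusters and soot particles. With gas density $\rho$, mass fractions $Y_k\ge0$ and $\rho_k=\rho Y_k$, their fluxes obey

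$$\mathbf J_k=\rho_k(\mathbf v+\mathbf V_k)-\rho D_k\nabla Y_k,\qquad \nabla\cdot\mathbf J_k=\omega_k,\qquad \sum_k\omega_k=0. \tag{1}$$

Here $\mathbf v$ is the gas velocity, $\mathbf V_k$ a thermophoretic or electric drift, and $D_k>0$ the diffusivity. The reaction rates $\omega_k$ are otherwise arbitrary. No model of the arc itself is needed.

Two conditions are imposed in the throat. The first concerns the effective drift $\mathbf W_k=\mathbf v+\mathbf V_k+\rho^{-1}\nabla(\rho D_k)$. For constants $P,s\ge0$ and some functions $U_k\ge0$,

$$W_{k,y}\le -U_k+PD_k/d,\qquad W_{k,z}\le sU_k+PD_k/d, \tag{2}$$

where the $y$ component points from sleeve to rod. A species may therefore drift in any direction with Péclet number up to $P$. Any additional drift towards the mouth must come with a drift towards the sleeve. Thermophoresis supplies this when the rod is the hotter wall.

The second condition concerns the walls. With $\mathbf n$ pointing out of the gas, and a constant $\lambda>0$,

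$$\mathbf J_k\cdot\mathbf n\ge-\sigma_k\ \ \text{(rod)},\qquad \mathbf J_k\cdot\mathbf n\ge \frac{D_k\rho_k}{\lambda d}-\sigma_k\ \ \text{(sleeve)}. \tag{3}$$

Here $\sigma_k\ge0$ is the gross evaporation flux, and we write $\sigma=\sum_k\sigma_k$. The Hertz–Knudsen wall law used in [6, 7] has this form. For a sticking coefficient $\alpha_k$ and mean thermal speed $\bar v_k$, it requires $4D_k/(\alpha_k\bar v_k)\le\lambda d$.

Let $M>0$ be the net rate of consumption of the rod, which is taken to be too cold to sublime outside the bore. Let $F$ be the net carbon flow through the mouth. Conservation of carbon gives $\eta_{CD}=1-F/M$. The main result is the following.

*Assume (1)–(3), and let $\gamma>0$ satisfy*

$$\int_{s\gamma}^{1/\lambda}\frac{dq}{q^2+Pq+\gamma^2+P\gamma}\ge1. \tag{4}$$

*Then, whatever the reaction rates,*

$$\eta_{CD}\ \ge\ 1-\frac{2(1+1/\lambda)\,(e^{\gamma}Q+E)}{M}\;e^{-\gamma L/d}, \tag{5}$$

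*where, with $W^+=\max(W,0)$,*

$$Q=\sum_k\int_{0<\zeta<1}\rho_k\left[\frac{(6+3\gamma)D_k}{d^2}+\frac{3W_{k,z}^+}{2d}\right]dV,\qquad E=\int_{\text{throat walls}}\sigma e^{\gamma\zeta}\,dA .$$

Such a $\gamma$ always exists, because the integral in (4) diverges as $\gamma\to0$. The arc enters the loss only through $Q$, which involves just the first length $d$ of the throat.

To prove (5), define $\mathcal A_k=D_k\nabla^2+\mathbf W_k\cdot\nabla$. Multiply the balance in (1) by a weight $\varphi$ that does not depend on $k$, and sum. The reactions cancel, and two integrations by parts over the throat give

$$\sum_k\oint\left(\varphi\,\mathbf J_k\cdot\mathbf n+D_k\rho_k\,\partial_n\varphi\right)dA=\sum_k\int\rho_k\,\mathcal A_k\varphi\,dV. \tag{6}$$

The weight is built from the solution of

$$q'(y)=-(q^2+Pq+\gamma^2+P\gamma),\qquad q(0)=1/\lambda .$$

By (4), $q\ge s\gamma$ on $0\le y\le1$. Hence $f=\exp\int_0^y q$ satisfies

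$$f''+Pf'+(\gamma^2+P\gamma)f=0,\qquad f'\ge s\gamma f\ge0,\qquad f(0)=1,\quad f'(0)=1/\lambda .$$

In particular $f$ is increasing and concave, so $1\le f\le K$ with $K=1+1/\lambda$. Set $\psi=e^{\gamma(\zeta-N)}f(y)$. Then

$$d^2e^{-\gamma(\zeta-N)}\mathcal A_k\psi=D_k\left(f''-\frac dr f'+\gamma^2f\right)+d\left(\gamma W_{k,z}f+W_{k,y}f'\right).$$

The curvature term is non-positive. By (2), the right side is therefore at most

$$D_k\left[f''+Pf'+(\gamma^2+P\gamma)f\right]+d\,U_k(s\gamma f-f')\le0 .$$

Thus $\mathcal A_k\psi\le0$ for every species, however small its diffusivity.

Next, $\psi$ is adjusted at the two ends. Let $\chi=3\zeta^2-2\zeta^3$ for $\zeta\le1$ and $\chi=1$ beyond, so that $0\le\chi'\le3/2$ and $\chi''\le6$. Let $g(t)=2t-t^2$ for $0\le t\le1$ and $g=1$ beyond. This function is concave, with $0\le g'\le2$ and $tg'\le g\le2t$. Take

$$\varphi=g(\chi\psi).$$

Its gradient is Lipschitz, which is enough for (6). Concavity gives $\mathcal A_k\varphi\le g'\mathcal A_k(\chi\psi)$, and this is non-positive for $\zeta>1$. For $\zeta<1$ the product rule gives

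$$\mathcal A_k(\chi\psi)\le\psi\left[\frac{D_k(\chi''+2\gamma\chi')}{d^2}+\frac{W_{k,z}\chi'}{d}\right],\qquad \psi\le Ke^{\gamma(1-N)} .$$

The right side of (6) is consequently at most $2Ke^{\gamma(1-N)}Q$.

The left side of (6) has four parts.

- At $z=0$, both $\varphi$ and its gradient vanish, so there is no contribution.
- At the mouth, $\chi\psi\ge1$. Hence $\varphi=1$ and $\nabla\varphi=0$, and the contribution is exactly $F$.
- On the rod, $\partial_n\varphi\ge0$. By (3), the summed integrand is at least $-\varphi\sigma$.
- On the sleeve, with $t=\chi\psi$, we have $-\partial_n\varphi=tg'(t)/(\lambda d)\le\varphi/(\lambda d)$. By (3), the summed integrand is again at least $-\varphi\sigma$.

Since $\varphi\le2Ke^{\gamma(\zeta-N)}$, it follows that

$$F\le2Ke^{-\gamma N}(e^\gamma Q+E).$$

This proves (5).

The exponent is sharp in the drift-free case. For $P=s=0$, equality in (4) reads $\gamma\tan\gamma=1/\lambda$. When $d\ll a$, a single vapour with uniform $\rho D$ and $Y\propto e^{-\gamma\zeta}\cos[\gamma(1-y)]$ satisfies (1)–(3) with $\sigma=0$. Its flow decays at exactly this rate.

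As an example, take pure helium at 500 Torr, $a=4$ mm and $d=0.5$ mm. The saturation pressure of graphite is represented by

$$p_s=100\ \text{Pa}\times\exp\left[-B\left(\frac1T-\frac1{3048\ \text{K}}\right)\right],\qquad B=9.58\times10^4\ \text{K},$$

which fits the tabulated values at 100 Pa and 1 kPa [14]. The temperature in the throat is prescribed as

$$\frac1T=\frac1{3200\ \text{K}}+\frac{\mu\zeta+\beta(1-y)}{B},\qquad \mu=\tfrac12,\quad\beta=2. \tag{7}$$

Over 20 mm, the rod cools from 3200 K to about 1920 K and the sleeve from 3000 K to about 1840 K.

We specify $P=1/2$, $s=1$ and $\lambda=1/3$. For $\gamma=3/8$, the integral in (4) equals

$$\frac{8}{\sqrt{17}}\left(\arctan\frac{26}{\sqrt{17}}-\arctan\frac5{\sqrt{17}}\right)=1.03,$$

so this value is admissible. At the inlet we allow $D_k\le10^{-2}$ m² s⁻¹, about three times the carbon-atom value used in [7], and $W_{k,z}\le20$ m s⁻¹. We also allow a total carbon density up to 0.1 kg m⁻³, which exceeds that of undiluted C₃ vapour there. These limits give $Q\le231$ mg s⁻¹.

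Free evaporation as C₃ with unit coefficient gives $\sigma\le0.3\,e^{-\zeta/2}$ kg m⁻² s⁻¹ on both walls. Integrating, $E\le65$ mg s⁻¹. Hence

$$F\le3210\,e^{-3L/8d}\ \text{mg s}^{-1}. \tag{8}$$

Table 1 evaluates (8) for $M\ge1$ mg s⁻¹. Reported consumption rates reach tens of mg s⁻¹ [7], and a larger $M$ improves the bound.

| $L$ (mm) | Upper bound on $F$ (mg s⁻¹) | Lower bound on $\eta_{CD}$ |
|---|---|---|
| 13.5 | 0.13 | 87% |
| 15 | 0.042 | 95.8% |
| 17.5 | 0.0065 | 99.3% |
| 20 | 0.001 | 99.9% |

**Table 1.** Conversion implied by (8). At 20 mm the fractional loss is at least 150 times smaller than the 15% of [5].

The chosen $P$, $s$ and $\lambda$ are assumptions, supported by the following estimates rather than by a proof.

- The temperature and the mean molar mass each change by 5–7% across the throat, which suggests $P\approx0.1$.
- Soot drifts at about $0.55\,\nu|\nabla T|/T$ [15], where $\nu$ is the kinematic viscosity. This is roughly 0.7 m s⁻¹ towards the sleeve, and the axial component is $\mu/\beta=1/4$ as large. Adding the return flow from thermal creep gives $s\approx0.5$. Buoyancy is negligible in so narrow a gap.
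- For C₃ with $D=4\times10^{-3}$ m² s⁻¹ and $\alpha=0.1$, one finds $\lambda\approx0.23$.

Condition (2) could fail if a jet or strong arc oscillations reach the throat. Condition (3) could fail for species that hardly stick, such as hydrocarbons or possibly fullerenes. For this reason the hydrogen used in [5] is omitted.

A high $\eta_{CD}$ would be of little use if the cathode merely collected quenched soot. We therefore ask how supersaturated the vapour becomes and where it lands. As in the theory of fog formation in condensers [16], the answer depends on how fast the gas is cooled.

This question is solved in the diffusion limit. We take $d\ll a$, a semi-infinite throat, axial symmetry, no drift, uniform $\rho D_k$ and saturated walls. The reactions remain arbitrary. The quantity $\Pi=\sum_k\rho D_kY_k$ then gives the total carbon flux as $-\nabla\Pi$, so $\Pi$ is harmonic by (1). We take it to be bounded, with $0\le\Pi\le\Pi_{\rm in}$ at the inlet.

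For a profile of the form (7), with any $\mu>0$ and $\beta\ge0$, the saturated value is

$$\Pi_s=\Pi_0e^{-\mu\zeta-\beta(1-y)},$$

and $\Pi=\Pi_s$ on both walls. The ratio $S=\Pi/\Pi_s$ is the ordinary supersaturation when one species dominates. There are two ranges of $\mu$.

*For $\mu<\pi$, $S$ is bounded and tends along the throat to*

$$S_\infty(y)=e^{\beta(1-y)}\,\frac{\sin\mu y+e^{-\beta}\sin\mu(1-y)}{\sin\mu}. \tag{9}$$

*The net rate of deposition on the sleeve beyond the section $\zeta$ is at most*

$$2\pi a\left[\Pi_0e^{-\mu\zeta}\,\frac{1-e^{-\beta}\cos\mu}{\sin\mu}+\frac2\pi\,\Pi_{\rm in}\ln\coth\frac{\pi\zeta}2\right]. \tag{10}$$

*For $\mu>\pi$, the maximum of $S$ over a section grows at least as fast as $e^{(\mu-\pi)\zeta}$.*

In the first range, $\Pi^*=\Pi_sS_\infty$ is a positive harmonic function with the same wall values as $\Pi$. The function

$$H=\frac2\pi\arctan\frac{\sin\pi y}{\sinh\pi\zeta}$$

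is harmonic, equals 1 at the inlet and vanishes on the walls. The maximum principle for bounded harmonic functions gives

$$-H\max_y\Pi^*(0,y)\ \le\ \Pi-\Pi^*\ \le\ \Pi_{\rm in}H .$$

Since $H=O(e^{-\pi\zeta})$, (9) follows. The upper inequality is an equality at $y=0$, so there

$$\partial_y\Pi\le\partial_y\Pi^*+\frac{2\Pi_{\rm in}}{\sinh\pi\zeta}.$$

The flux into the sleeve is $\partial_y\Pi/d$, and the area element is $2\pi a\,d\,\mathrm d\zeta$. Integration gives (10).

In the second range, put $c(\zeta)=\int_0^1\Pi\sin\pi y\,dy$, which is positive and bounded. Laplace's equation gives

$$c''-\pi^2c=-\pi\left[\Pi(\zeta,0)+\Pi(\zeta,1)\right]\le0 .$$

The difference $c(\zeta)-c(1)e^{-\pi(\zeta-1)}$ vanishes at $\zeta=1$ and is concave wherever it is negative. If it became negative for some $\zeta>1$, it would be unbounded. Hence $c\ge c(1)e^{-\pi(\zeta-1)}$. Since $\Pi_s\le\Pi_0e^{-\mu\zeta}$, we have $\max_yS\ge\pi c\,e^{\mu\zeta}/(2\Pi_0)$, which proves the stated growth.

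In dimensional terms, the boundary between the two ranges is

$$\left|\frac{\partial T}{\partial z}\right|=\frac{\pi T^2}{Bd}. \tag{11}$$

For $d=0.5$ mm this is about 670 K mm⁻¹ at 3200 K, while the example has about 110 K mm⁻¹. Its limiting supersaturation (9) peaks at only about 1.7.

The limits on density and diffusivity used above give $\Pi_{\rm in}\le10^{-3}$ and $\Pi_0\le6.1\times10^{-6}$ kg m⁻¹ s⁻¹. At $\zeta=7$ the sleeve is at 2703 K, and (10) is below 0.009 mg s⁻¹. Nothing escapes from the semi-infinite throat, and the cathode upstream is taken to be hotter still. So for $M\ge1$ mg s⁻¹, more than 99% of the consumed carbon is deposited above 2700 K.

The two analyses may be summarized as follows.

(i) If the sleeve captures carbon and the drifts obey (2), the loss decreases exponentially with $L/d$. No choice of gas-phase kinetics can defeat the bound (5).

(ii) In the diffusion limit, cooling more slowly than (11) keeps the supersaturation bounded. In the example, nearly all the carbon then lands on surfaces at graphitizing temperatures.

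These results stop short of an experimental improvement on [5]. The stability of the arc in the bore, the attainment of the profile (7) and the narrowing of the clearance by deposit all need to be tested. As in [5], $\eta_{CD}$ counts the whole deposit, and carbon laid on the sleeve is likely to resemble the shell rather than the nanotube-rich core. The MWNT content, Raman spectrum and oxidation temperature are not predicted.

In conclusion, a blind-bore cathode admits an explicit bound on carbon loss that is independent of how the carbon clusters. Within the stated model, a 20 mm throat converts at least 99.9% of the consumed anode into cathode deposit, without a focusing voltage. The prediction can be tested by weighing the electrodes for several values of $L/d$.

[1] S. Iijima, Nature **354**, 56 (1991).

[2] T. W. Ebbesen and P. M. Ajayan, Nature **358**, 220 (1992).

[3] Y.-W. Yeh, Y. Raitses and N. Yao, Carbon **105**, 490 (2016).

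[4] S. Karmakar et al., Nanotechnology **17**, 5895 (2006).

[5] S. Karmakar et al., "High yield production of defect less carbon nanotubes in an arc process", arXiv preprint (August 2006).

[6] A. Khrabry, I. D. Kaganovich, A. Khodak, V. Vekselman and Y. Raitses, arXiv:1902.09991.

[7] A. Khrabry, I. D. Kaganovich, A. Khodak, V. Vekselman and T. Huang, arXiv:2006.00679.

[8] J. Chen et al., arXiv:2004.06062.

[9] N. S. Chopra, Y. Raitses, S. Yatom and J. M. Muñoz Burgos, arXiv:2109.09849.

[10] H. Huang, J. Marie, H. Kajiura and M. Ata, Nano Lett. **2**, 1117 (2002).

[11] P. G. Gormley and M. Kennedy, Proc. R. Irish Acad. A **52**, 163 (1949).

[12] K. L. Walker, G. M. Homsy and F. T. Geyling, J. Colloid Interface Sci. **69**, 138 (1979).

[13] M. Pierre, Milan J. Math. **78**, 417 (2010); J. A. Cañizo, L. Desvillettes and K. Fellner, Ann. Inst. H. Poincaré C **27**, 639 (2010).

[14] *CRC Handbook of Chemistry and Physics*, vapour pressure tables.

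[15] L. Waldmann, Z. Naturforsch. A **14**, 589 (1959).

[16] A. P. Colburn and A. G. Edison, Ind. Eng. Chem. **33**, 457 (1941).
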